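\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\eb}{\bar\epsilon}

\title{Gluon penguins, a clean observable and\\
a model--independent bound in rare $K_L$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The precision and the model--independent constraints typical of
$K\to\pi\nu\bar\nu$ are extended to $K_L\to\pi^0e^+e^-$. We show that the
standard prediction for this mode omits two gluon--penguin effects, each
25--35\% of the direct--$CP$--violating vector amplitude. We then construct
an observable which is free from both, and from the $K_S$ form factor and
its sign, and has a hadronic uncertainty of about 1\%. Finally, we derive
from $CPT$ a two--sided Grossman--Nir inequality and the bound
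$B(K_L\to\pi^0e^+e^-)>1.4\times10^{-3}\,B(K_S\to\pi^0e^+e^-)$.
\end{abstract}

\section{Introduction}
Rare kaon decays have long been ranked by how well their short--distance
part can be separated from hadronic dynamics. In Isidori's survey
\cite{Isidori} the first place goes to $K\to\pi\nu\bar\nu$. These rates are
accurately calculable in the Standard Model (SM), and the Grossman--Nir bound
\cite{GN} ties them together even in the presence of New Physics (NP). The
decay $K_L\to\pi^0e^+e^-$ comes next, with two reservations. It obeys no
comparable bound, and its interpretation needs the $K_S$ rate, which still
leaves a sign undetermined.

Both $K^+\to\pi^+\nu\bar\nu$ \cite{NA62} and $K_S\to\pi^0e^+e^-$ \cite{NA48}
have since been observed, and $K_L\to\pi^0e^+e^-$ is the goal of the second
phase of KOTO~II \cite{KOTO}. Its description was settled in \cite{BDI,MST}
and is used unchanged in the latest analysis \cite{BBLS}. There the
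direct--$CP$--violating amplitude is treated as purely local, a step
supported by a recent large--$N_c$ study \cite{DK}.

To go further, let $\Gamma_S$ and $\Gamma_L$ be the partial widths of $K_S$
and $K_L$ into a given set of final states, and define
$\Gamma_{SL}=\sum_f\cA(K_S\to f)^*\cA(K_L\to f)$ and
$\eta=\Gamma_{SL}/\Gamma_S$. By the Schwarz inequality,
\beq
\Gamma_L=(\Im\eta)^2\,\Gamma_S+\Gamma_\perp+(\Re\eta)^2\,\Gamma_S~,
\qquad \Gamma_\perp\geq0~.
\label{split}
\eeq
For $\pi^0e^+e^-$ the three terms belong to three different classes, and we
obtain one result for each.
\begin{enumerate}
\item
{\em The term sensitive to hadronic dynamics.}
$\Im\eta$ depends on the weak phase of $K\to\pi\pi$ and on the matrix element
of the penguin operator $Q_6$. At large $N_c$ we express the latter through
the $K^0$ charge radius. Both effects are absent from \cite{BDI,MST,BBLS},
and each is about five times the error quoted for the vector coupling.
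\item
{\em The short--distance term.}
$\Gamma_\perp$ measures the axial coupling of the electrons with a hadronic
uncertainty of about 1\%, comparable to that of $K_L\to\pi^0\nu\bar\nu$.
\item
{\em The model--independent term.}
$\Re\eta$ is fixed by $CPT$. This bounds the $K_L$ rate from below for
arbitrary dimension--six semileptonic interactions.
\end{enumerate}

\section{FCNC rare decays within the SM}
Below the charm scale the effective Hamiltonian is \cite{BLMM}
\beq
{\cal H}=\frac{G_F}{\sqrt2}\sum_i(\lambda_uz_i-\lambda_ty_i)\,Q_i+{\rm h.c.}~,
\qquad\lambda_q=V_{qs}^*V_{qd}~,
\label{H}
\eeq
with $\lambda_u$ real. It contains the current--current operators $Q_{1,2}$
(for which $y_i=0$), the QCD penguins $Q_{3\ldots6}$, and
$Q_{7V,7A}=(\bar sd)_{V-A}(\bar\ell\ell)_{V,A}$. As usual we drop dipole
operators, which carry a factor $m_s$, and electroweak four--quark
operators, which enter the rare decays at higher order in $\alpha$.

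Write $K_{S,L}\propto K_{1,2}+\eb K_{2,1}$, with the $CP$ eigenstates
$K_{1,2}$ defined in the phase convention of (\ref{H}). Suppose that the
$K^0$ amplitude into a $CP$--even state is proportional to a weak coupling
$c$. Then the $K_1$ and $K_2$ amplitudes are proportional to $\Re c$ and
$i\Im c$. For the $(\pi\pi)_{I=0}$ state this gives the textbook relation
$\epsilon=\eb+i\xi_0$, where $\xi_I=\Im A_I/\Re A_I$. Hence, to first order
in $\epsilon$ and $\xi_0$,
\beq
\cA(K_L)~\propto~\epsilon\,\Re c+i\left(\Im c-\xi_0\,\Re c\right)~.
\label{master}
\eeq
A small rephasing of the $s$ quark shifts $\Im c/\Re c$ and $\xi_0$ equally,
so only the full bracket is physical. The term in $\xi_0$ was known in the
early work on these decays \cite{DDG}, and its importance for $\epsilon$
itself was stressed in \cite{BG}. The current predictions
\cite{BDI,MST,BBLS,DK} set it to zero.

Its size follows from the measured
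$\Re(\epsilon'/\epsilon)=(16.6\pm2.3)\times10^{-4}$ through \cite{BGJJ}
\beq
\Re\left(\frac{\epsilon'}{\epsilon}\right)=-\frac{\omega_+}{\sqrt2|\epsilon|}
\left[\xi_0(1-\hat\Omega)-\frac{\xi_2}{1.017}\right]~,
\eeq
where $\omega_+=0.0453$ and $\hat\Omega=0.148\pm0.080$. We use
$|\epsilon|=2.228\times10^{-3}$, $\phi_\epsilon=43.5^\circ$ \cite{PDG} and
the lattice value $\xi_2=-(5.6\pm0.7)\times10^{-5}$ \cite{RBC}, and find
\beq
\xi_0=-(2.0\pm0.3)\times10^{-4}~,\qquad
x\equiv-\xi_0/|\epsilon|=0.090\pm0.013~.
\label{xi}
\eeq
The direct lattice result, $\xi_0=-(2.1\pm0.5)\times10^{-4}$ \cite{RBC},
agrees.

\subsection{$K_L\to\pi^0\nu\bar\nu$}
Here $c=\lambda_tX+|V_{us}|^4\lambda_cP_c$, where $X$ and $P_c$ are the top
and charm loop functions, and $\Re c/\Im c\simeq-3.4$. By (\ref{master}), the
direct--$CP$--violating rate is multiplied by
\beq
1+2(\Im\epsilon-\xi_0)\frac{\Re c}{\Im c}\simeq1-0.012~.
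\eeq
This differs from the correction of \cite{BB} by only $10^{-3}$. Penguin
operators reach the neutrinos through $Z$ exchange, at relative order
$\Lambda_{\rm had}^2/M_W^2$. The accuracy of this mode is thus unaffected.

\subsection{$K_L\to\pi^0\ell^+\ell^-$}
For a lepton pair in a vector state, photon exchange makes $|\Re c/\Im c|$
larger than $10^3$, so the two terms in the bracket of (\ref{master}) are
comparable. Since $\xi_0$ comes mostly from $Q_6$, we must also keep the
contribution of $Q_6$ to $\Im c$. For $K^0(p)\to\pi^0(k)\ell^+\ell^-$, with
$q=p-k$, define
\beq
\rho_i(q^2)=\frac{\langle\pi^0\ell^+\ell^-|Q_i|K^0\rangle}
{\alpha\,\langle\pi^0\ell^+\ell^-|Q_{7V}|K^0\rangle}~,
\eeq
where the numerator includes one--photon exchange. The penguins then amount
to the replacement $y_{7V}\to y_{7V}+\alpha\sum_{i=3}^6y_i\rho_i$.

We evaluate the $\rho_i$ at leading order in $1/N_c$, a framework applied to
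these decays in \cite{BP,DK}. Let $S^{ab}=\bar ab$ and
$P^{ab}=\bar a\,i\gamma_5b$. Only the parity--even part of $Q_6$ contributes,
and a Fierz transformation brings it to the form
\beq
Q_6\to-2\sum_{a=u,d,s}\left(S^{sa}S^{ad}+P^{sa}P^{ad}\right)~.
\label{Q6}
\eeq
At large $N_c$ the external particles are shared between the two densities.
They are all neutral, so $a=u$ drops out. For $a=d,s$ one density annihilates
the $K^0$. The other is flavour diagonal, and there are three possibilities
for what it creates.
\begin{enumerate}
\item
{\em The photon, with or without the pion.}
These states are $C$--odd while $S^{aa}$ and $P^{aa}$ are $C$--even, so the
contribution vanishes.
\item
{\em Nothing.}
The quark condensate then multiplies
$\langle\pi^0\ell^+\ell^-|S^{sd}|K^0\rangle$. Since $s$ and $d$ have equal
charges, $i(m_s-m_d)S^{sd}=\partial_\mu(\bar s\gamma^\mu d)$ holds also in
the presence of electromagnetism. The operator carries no momentum, so this
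term vanishes too, as is known from lattice studies \cite{Christ}.
\item
{\em The pion.}
This leaves
$\langle Q_6\rangle=-2\langle\pi^0|P^{dd}|0\rangle
\langle\ell^+\ell^-|P^{sd}|K^0\rangle$.
\end{enumerate}

We fix the phases of the states by
\beq
\langle0|P^{sd}|K^0\rangle=G_K=\frac{f_Km_K^2}{m_s+m_d}~,\qquad
-\sqrt2\,\langle\pi^0|P^{dd}|0\rangle=G_\pi=\frac{f_\pi m_\pi^2}{m_u+m_d}~.
\eeq
The commutator $[\int d^3x\,s^\dagger d,\,P^{ds}]=P^{ss}-P^{dd}$ then fixes
the sign in
$\langle\pi^0|\bar s\gamma^\mu d|K^0\rangle=+f_+(q^2)(p+k)^\mu/\sqrt2
+\cO(q^\mu)$, with $f_+(0)=1$ in the $SU(3)$ limit.

The remaining matrix element has a pole, from the kaon emitting the photon
before it is annihilated. Let $F_{K^0}(q^2)=q^2\langle r^2\rangle_{K^0}/6+\ldots$
be the electromagnetic form factor. Multiplying the vertices
$-ieF_{K^0}(p+k)^\mu$ and $ie\gamma_\mu$ by the propagators $-i/q^2$ and
$i/(k^2-m_K^2)$ gives
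\beq
\langle\ell^+\ell^-|P^{sd}|K^0\rangle=e^2G_K
\left[\frac{F_{K^0}(q^2)}{q^2(k^2-m_K^2)}+R(q^2,k^2)\right]
(p+k)^\mu\,\bar u\gamma_\mu v~.
\eeq
The singularities of $R$ in $k^2$ start at the excited kaons, with mass
$M'\simeq1.5$~GeV.

Now combine charge conjugation with $d\leftrightarrow s$. This leaves $K^0$
and $P^{sd}$ unchanged and reverses the electromagnetic current, so both
$F_{K^0}$ and $R$ vanish at $m_s=m_d$. At $k^2=m_\pi^2$ the denominator
compensates this zero in the pole term, but nothing compensates it in $R$.
Thus $R$ is of relative order $m_K^2/M'^2$, and
\beq
\rho_6(q^2)=-\frac{8\pi\,G_KG_\pi}{m_K^2-m_\pi^2}\,
\frac{F_{K^0}(q^2)}{q^2f_+(q^2)}
\left[1+\cO\left(\frac1{N_c},\frac{m_K^2}{M'^2}\right)\right]~.
\label{rho6}
\eeq

The same steps apply to $Q_1\to(\bar sd)_{V-A}(\bar uu)_{V-A}$. The pion now
comes from an axial current, and its momentum turns $\bar s\gamma_\mu\gamma_5d$
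into $(m_s+m_d)P^{sd}$. In addition, the photon can couple to
$\bar u\gamma_\mu u$ through the $\overline{\rm MS}$ vacuum polarization
$\Pi$. The result is
\beq
\rho_1=\frac{8\pi}3\,\Pi(q^2)+\frac{\rho_6}{r_\chi}~,\qquad
r_\chi=\frac{2m_\pi^2}{(m_u+m_d)(m_s+m_d)}\simeq38~.
\label{rho1}
\eeq
With (\ref{rho6}), this reproduces the kaon--pole term in Eq.~(23) of
\cite{DK} in both sign and normalization, which checks our calculation.
Finally, $Q_3$, $Q_5$ and $Q_1+Q_4$ factorize into $(\bar sd)_{V-A}$ times a
flavour--singlet current. That current couples neither to the pion nor, in
the $SU(3)$ limit, to the photon. Hence $\rho_3\simeq\rho_5\simeq0$ and
$\rho_4\simeq-\rho_1$.

For the numerical evaluation we take from \cite{BGJJ}, at $\mu=1.3$~GeV,
$y_4=-0.056$, $y_6=-0.087$, $m_s+m_d=114.5$~MeV, $f_\pi=130.4$~MeV and
$f_K=155.7$~MeV. We set $G_\pi/f_\pi=G_K/f_K=2.16$~GeV and $f_+(0)=0.97$.
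The product $y_6G_KG_\pi$ is scale independent at large $N_c$.

For the radius we use the dispersive value \cite{Stamen} with an enlarged
error, $\langle r^2\rangle_{K^0}=-(0.060\pm0.010)$~fm$^2$. Vector dominance
gives $-0.055$~fm$^2$, while the experimental average
$-0.077\pm0.010$~fm$^2$ \cite{PDG} would increase the effect. The
representation of $\Pi$ in \cite{DK} gives $\Pi(0)\simeq0.105$ at
$\mu=1$~GeV. We obtain
\beq
\rho_6(0)\simeq2.75~,\qquad\rho_4\simeq-0.95~.
\eeq
With vector--meson poles,
$\rho_6\propto(1-q^2/m_{K^*}^2)/[(1-q^2/m_\rho^2)(1-q^2/m_\phi^2)]$. At the
mean $q^2$ of the electron and muon modes, about $0.036$ and $0.075$~GeV$^2$,
this factor is $1.05$ and $1.12$.

The couplings are usually quoted as $\omega_{V,A}=y_{7V,7A}/\alpha(M_Z)$,
with $\omega_V=0.73\pm0.04$, $\omega_A=-0.68$ and
$\alpha/\alpha(M_Z)=0.94$ \cite{BDI}. For electrons $\omega_V$ becomes
\beq
\omega_V^{\rm eff}=(0.73\pm0.04)_{Q_{7V}}+(0.05\pm0.03)_{Q_4}
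-(0.24\pm0.10)_{Q_6}=0.54\pm0.11~,
\label{weff}
\eeq
and for muons $0.53\pm0.11$. The error on the $Q_6$ term is an estimate. It
combines in quadrature 30\% for $1/N_c$ corrections, 20\% for $R$ and 20\%
for the inputs. The error on the $Q_4$ term allows also for $SU(3)$ breaking
and scheme dependence.

On the basis of an unpublished calculation, Ref.~\cite{DK} reports no
particular enhancement of the penguin matrix elements over that of $Q_1$ and
concludes that they can be neglected. We find $\rho_6\simeq3\rho_1$. This
factor is modest, but it is enough for $Q_6$ to cancel one third of $y_{7V}$.

We can now correct the formula of \cite{MST,BBLS}. By (\ref{master}), the
mixing term is multiplied by
$\cos^2\phi_\epsilon+(\sin\phi_\epsilon+x)^2$ and the interference term by
$1+x/\sin\phi_\epsilon$. Both factors equal $\kappa=1.13\pm0.02$. With
$t=\Im\lambda_t/(1.4\times10^{-4})$ and $\omega=\omega_V^{\rm eff}$, the
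branching ratios are
\begin{align}
10^{12}B_e&=\kappa\left[14.5\,a_S^2\pm11.3\,|a_S|\,\omega t\right]
+4.62\,(\omega^2+\omega_A^2)\,t^2~,\label{Be}\\
10^{12}B_\mu&=\kappa\left[3.36\,a_S^2\pm2.63\,|a_S|\,\omega t\right]
+1.09\,(\omega^2+2.32\,\omega_A^2)\,t^2+C_{\gamma\gamma}~.
\end{align}
Here $|a_S|=1.2\pm0.2$ normalizes the $K_S$ form factor, and
$C_{\gamma\gamma}=5.2\pm1.6$ is the $CP$--conserving part. For $t=1$, in
units of $10^{-11}$:
\begin{center}
\begin{tabular}{llcc}
\hline
 & interference & $\kappa=1,\ \omega=0.73$ & this work\\ \hline
$B_e$ & constructive & $3.54$ & $3.54\pm0.93\pm0.23$\\
$B_e$ & destructive & $1.56$ & $1.88\pm0.65\pm0.12$\\
$B_\mu$ & constructive & $1.41$ & $1.40\pm0.27\pm0.05$\\
$B_\mu$ & destructive & $0.95$ & $1.03\pm0.22\pm0.03$\\ \hline
\end{tabular}
\end{center}
The first error comes from $a_S$ and $C_{\gamma\gamma}$, the second from
(\ref{xi}) and (\ref{weff}).

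In the same units as $\omega$, the physical bracket of (\ref{master}) is
$\omega\pm x|a_S|\sqrt{14.5/4.62}$. For destructive interference it equals
$0.35$, half the accepted value. For constructive interference, which is
favoured \cite{BDI,DK}, it equals $0.73$: the new terms happen to cancel and
the central prediction survives. Their uncertainty does not cancel. Even
with $a_S$ known exactly, sign included, (\ref{Be}) would determine
$\Im\lambda_t$ only to about 15\%.

\subsection{A clean observable in $K\to\pi^0e^+e^-$}
This limit can be avoided by using $K_L$--$K_S$ interference. For a kaon
tagged as $K^0$ or $\bar K^0$, the rate at proper time $\tau$ is
proportional to
\beq
\Gamma_Se^{-\tau/\tau_S}+\Gamma_Le^{-\tau/\tau_L}\pm
2\Re\left(\Gamma_{SL}e^{-i\Delta m\tau}\right)
e^{-\tau/2\tau_S-\tau/2\tau_L}~,
\eeq
so $\Gamma_\perp=\Gamma_L-|\Gamma_{SL}|^2/\Gamma_S$ is measurable. The time
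dependence of this mode was studied in \cite{time,BDI} as a probe of the
vector amplitude and as a tool against backgrounds. We use it instead to
eliminate the vector amplitude, in the spirit of the method devised for
$K\to\mu^+\mu^-$ in \cite{mumu}.

For $m_e=0$ the amplitude of $K_i$ is
\beq
(p+k)_\mu\,\bar u\gamma^\mu
\left({\cal V}_i+\cA_i\gamma_5+{\cal T}_i\cos\theta\right)v~,
\eeq
where $\theta$ is the angle between the electron and the pion in the dilepton
frame. The term ${\cal T}_i$ is the two--photon $D$ wave, and higher waves
are neglected. With respect to the measure $\frac34\sin^2\theta\,d\cos\theta$,
the weight $\frac58(3-7\cos^2\theta)$ has unit average and is orthogonal to
$\cos\theta$ and $\cos^2\theta$. Weighting the events in this way removes
${\cal T}_i$ and leaves, at each $q^2$,
\beq
\Gamma_{ij}=N(q^2)\left({\cal V}_i^*{\cal V}_j+\cA_i^*\cA_j\right)~,
\qquad i,j=S,L~,
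\eeq
where $N$ is a phase--space factor.

The determinant of this matrix is
$N^2|{\cal V}_S\cA_L-{\cal V}_L\cA_S|^2$. Passing to the $K_{1,2}$ basis
changes it only by a factor $1+\cO(|\eb|^2)$, so indirect $CP$ violation
drops out at first order. Dividing by $\Gamma_S$ we get
\beq
\Gamma_\perp=N\,|\cA_2|^2
\left|1-\frac{{\cal V}_2}{\cA_2}\,\frac{\cA_1}{{\cal V}_1}\right|^2~,
\label{perp}
\eeq
up to relative corrections of order $|\eb|^2$ and $|\cA_1/{\cal V}_1|^2$.

The ratio ${\cal V}_2/\cA_2=\omega_V^{\rm eff}/\omega_A\simeq-0.8$ contains
the penguin uncertainty, but it is multiplied by a very small number. The
local part of $\cA_1$ is calculable and equals about $2.8|\cA_2|$, or
$2\times10^{-3}|{\cal V}_1|$. It changes (\ref{perp}) by $0.3\%$.
Long--distance contributions to $\cA_{1,2}$ need a second photon, so by power
counting they are $\cO(\alpha/\pi)\,{\cal V}_{1,2}$. They affect
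(\ref{perp}) at or below the 1\% level. Finite bins in $q^2$ add a term
which is of second order in the variation of ${\cal V}_2/{\cal V}_1$ across
the bin.

What remains is $\cA_2\propto\Im\lambda_t\,y_{7A}f_+(q^2)$, with
$y_{7A}=-\alpha Y/(2\pi\sin^2\theta_W)$ and $Y$ the usual top--quark loop
function. The corresponding rate is fixed by $K_{\ell3}$ data to $0.6\%$
\cite{MS}. Each of the three neutrinos has vector and axial couplings of size
$X$ and the same form factor. With $X=1.475$ and $Y=0.935$ \cite{BBLS} we
therefore obtain
\beq
\frac{\Gamma_\perp(K\to\pi^0e^+e^-)}
{\Gamma(K_L\to\pi^0\nu\bar\nu)_{\rm dir}}=\frac{Y^2}{6X^2}\simeq0.067~,
\label{golden}
\eeq
that is $\tau_L\Gamma_\perp\simeq2.0\times10^{-12}$.

No knowledge of $a_S$, of its sign, of $\xi_0$ or of the $\rho_i$ is needed.
The hadronic error on $|\Im\lambda_t|$ falls from 15\% to below 1\%. The
price is statistical. $\Gamma_\perp$ is only about 6\% of $\Gamma_L$, so a
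10\% measurement requires $\Im\eta$ to about $10^{-5}$, far beyond the reach
of planned experiments.

\section{$K\to\pi\nu\bar\nu$ and $K_L\to\pi^0e^+e^-$ beyond the SM}
We turn to the last term of (\ref{split}). If $CPT$ holds, the overlap
$\delta=\langle K_S|K_L\rangle\simeq2\Re\epsilon=3.23\times10^{-3}$ is real.
Up to phases,
\beq
K^0=\frac{K_S+K_L}{\sqrt{2(1+\delta)}}~,\qquad
\bar K^0=\frac{K_S-K_L}{\sqrt{2(1-\delta)}}~.
\eeq
Let $F$ be a $CPT$--invariant set of final states and let
$\Delta\Gamma=\Gamma(K^0\to F)-\Gamma(\bar K^0\to F)$. Squaring the
amplitudes and subtracting gives
\beq
2\Re\Gamma_{SL}=\delta\,(\Gamma_S+\Gamma_L)+(1-\delta^2)\,\Delta\Gamma~,
\label{sumrule}
\eeq
a single--channel counterpart of the Bell--Steinberger relation \cite{BS}.

Suppose first that $F$ does not rescatter into other states. The $\bar K^0$
amplitudes are then obtained from the $K^0$ ones by $CPT$, followed by the
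$S$ matrix restricted to $F$. Both operations preserve the norm, so
$\Delta\Gamma=0$. Using $|\Gamma_{SL}|^2\leq\Gamma_S\Gamma_L$ in
(\ref{sumrule}), we find
\beq
4\,\Gamma_S\Gamma_L\geq\delta^2(\Gamma_S+\Gamma_L)^2~.
\label{bound}
\eeq
This cannot be improved. For a single operator the Schwarz inequality is
saturated, and as the phase of its coefficient varies $\eta$ runs over the
circle $2\Re\eta=\delta(1+|\eta|^2)$. Equality holds at the two points where
the circle meets the real axis.

For neutrinos, isospin gives
$\Gamma(K^+\to\pi^+\nu\bar\nu)=\Gamma_S+\Gamma_L$ for any interaction
bilinear in the quark fields \cite{GN}. Neglecting the small long--distance
absorptive part, (\ref{bound}) makes the Grossman--Nir bound two--sided:
\beq
\frac{\delta^2}4\leq
\frac{\Gamma(K_L\to\pi^0\nu\bar\nu)}{\Gamma(K^+\to\pi^+\nu\bar\nu)}
\leq1-\frac{\delta^2}4~.
\label{GN2}
\eeq
The change at the upper end is much smaller than isospin breaking. The lower
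end corresponds to $B(K_L\to\pi^0\nu\bar\nu)\simeq10^{-15}$, so it matters
only in principle. Read in the opposite direction, (\ref{bound}) gives
$B(K_S\to F)\leq670\,B(K_L\to F)$. For example,
$B(K_L\to\mu e)<4.7\times10^{-12}$ \cite{PDG} implies
$B(K_S\to\mu e)<3.2\times10^{-9}$, whatever the phases of the couplings.

The lower bound is much more useful for $\pi^0e^+e^-$, because the $K_S$ rate
is large. Let $F$ consist of the states with dilepton spin $J\leq1$ in a
window of $q^2$ that excludes $m_\pi^2$. These are all the waves produced by
scalar, vector, tensor or dipole operators. Two real photons cannot have
$J=1$, and their $J=0$ amplitude is suppressed by $m_e$. The only relevant
rescattering is therefore from $\pi^0\pi^+\pi^-$, with the charged pions in a
$P$ wave.

To bound it, choose phases so that $\xi_0=0$. In the vector channel write the
$K_1$ and $K_2$ amplitudes as $D_1+iE_1$ and $i(D_2+iE_2)$, with $D_i$ and
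$E_i$ real and $E_i$ the absorptive parts. Then
\beq
\Delta\Gamma=2\,(E_1\cdot D_2-D_1\cdot E_2)~,
\eeq
where the dot denotes the phase--space integral. Put $\|E_1\|^2=w^2\Gamma_S$
and $\|E_2\|=\phi\|E_1\|$, so that $\phi$ is the size of the weak phase of
the three--pion amplitude relative to $A_0$. Put also
$r^2=\Gamma_L/\Gamma_S$, so that $\|D_2\|\leq(r+|\epsilon|)\sqrt{\Gamma_S}$.
Up to negligible relative corrections, of second order in $|\epsilon|$ and
$r$, (\ref{sumrule}) gives
\beq
r\geq\frac\delta2-w\,(r+|\epsilon|+\phi)~.
\label{resc}
\eeq

Unitarity limits $w$. The squared $J=1$ partial wave for
$\pi^+\pi^-\to e^+e^-$ is $\alpha^2\beta_\pi^3|F_\pi|^2/36$. In the physical
region $\beta_\pi^3\leq0.26$ and $|F_\pi|^2\lesssim1.7$, so it is below
$7\times10^{-7}$. We have $B(K_S\to\pi^+\pi^-\pi^0)\simeq3.5\times10^{-7}$
\cite{PDG} and \cite{NA48}
\beq
B(K_S\to\pi^0e^+e^-)_{m_{ee}>165~{\rm MeV}}
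=(3.0^{+1.5}_{-1.2}\pm0.2)\times10^{-9}~.
\label{KS}
\eeq
For these central values $w<0.01$ in any window containing the measured one.
If $\phi\leq10^{-3}$, about ten times its natural SM size, then (\ref{resc})
gives $r>1.567\times10^{-3}$. With $\tau_L/\tau_S=571$,
\beq
B(K_L\to\pi^0e^+e^-)>1.4\times10^{-3}\,B(K_S\to\pi^0e^+e^-)~.
\label{floor}
\eeq
Even $\phi=10^{-2}$ would only lower the coefficient to $1.2\times10^{-3}$.

With (\ref{KS}), the right--hand side is
$(4.2^{+2.1}_{-1.7})\times10^{-12}$, and no extrapolation in $q^2$ is
involved. For the full spectrum it is about 30\% of the SM rate with
constructive interference. For vector and axial couplings with a fixed form
factor, a minimum of this size is implicit in the formulae of
\cite{BDI,MST}. The argument above shows that it holds for any Lorentz
structure and any form factors, and that no semileptonic NP phase can remove
it.

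\subsection{Supersymmetric contributions}
In the scenario of \cite{CI,Isidori}, chargino loops act mainly through an
effective $Z\bar sd$ vertex, and for large enhancements one expects
$B(K_L\to\pi^0e^+e^-)\simeq B(K_L\to\pi^0\nu\bar\nu)/6$. We can replace this
estimate by an inequality valid for any size of the vertex.

The vertex shifts $\lambda_tX$ and $\lambda_tY$ by the same amount, so their
difference keeps its SM value. Apply the triangle inequality to the axial
amplitude, normalized as in (\ref{golden}). Then apply (\ref{floor}) to the
vector channel, which saturates the $K_S$ rate. The two channels do not
interfere, hence
\begin{align}
B(K_L\to\pi^0e^+e^-)>{}&1.4\times10^{-3}\,B(K_S\to\pi^0e^+e^-)\nonumber\\
&+\frac16\left[\sqrt{B(K_L\to\pi^0\nu\bar\nu)}-\sqrt{B_0}\right]^2~,
\end{align}
where $B_0=(1-Y/X)^2B(K_L\to\pi^0\nu\bar\nu)_{SM}\simeq4\times10^{-12}$.

New photon or gluon penguins, which complicate the use of
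$\epsilon'/\epsilon$ in these models, leave this inequality intact as long as
$\phi$ stays small. A violation would point to box diagrams or other
four--fermion contributions.

\section{Conclusions}
The direct--$CP$--violating vector amplitude of $K_L\to\pi^0\ell^+\ell^-$ is
not a pure short--distance quantity. The phase of $K\to\pi\pi$ changes it by
about a quarter, and the operator $Q_6$ by about a third. The second figure
is a leading--order result in $1/N_c$ and deserves a lattice check. For
constructive interference the new terms cancel in the central value, but they
limit a determination of $\Im\lambda_t$ from the rates to about 15\%. The
neutrino mode changes by only one part in a thousand.

The electron mode nevertheless contains an observable, $\Gamma_\perp$, whose
hadronic uncertainty is comparable to that of $K_L\to\pi^0\nu\bar\nu$.
Measuring it would take far more kaons than are now foreseen.

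The bound (\ref{floor}) is closer to experiment. It is a lower bound, and we
have not found an upper bound of similar generality. It shows that heavy NP
in the semileptonic sector cannot push $B(K_L\to\pi^0e^+e^-)$ below a few
times $10^{-12}$, and a better measurement of $K_S\to\pi^0e^+e^-$ would
sharpen it directly.

\begin{thebibliography}{99}
\bibitem{Isidori} G. Isidori, hep-ph/9902235.
\bibitem{GN} Y. Grossman and Y. Nir, Phys. Lett. B 398 (1997) 163.
\bibitem{NA62} X. Chang (for the NA62 Collaboration), arXiv:2604.12649.
\bibitem{NA48} J.R. Batley et al. (NA48/1), Phys. Lett. B 576 (2003) 43.
\bibitem{KOTO} S. Martellotti, arXiv:2611.08514.
\bibitem{BDI} G. Buchalla, G. D'Ambrosio and G. Isidori, Nucl. Phys. B 672
(2003) 387.
\bibitem{MST} G. Isidori, C. Smith and R. Unterdorfer, Eur. Phys. J. C 36
(2004) 57; F. Mescia, C. Smith and S. Trine, JHEP 08 (2006) 088.
\bibitem{BBLS} M. Blanke, A.J. Buras, C. Lazzeroni and J.C. Swallow,
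arXiv:2607.19055.
\bibitem{DK} G. D'Ambrosio and M. Knecht, arXiv:2409.08568.
\bibitem{BLMM} A.J. Buras, M.E. Lautenbacher, M. Misiak and M. M\"unz,
Nucl. Phys. B 423 (1994) 349.
\bibitem{DDG} C. Dib, I. Dunietz and F.J. Gilman, Phys. Rev. D 39 (1989) 2639.
\bibitem{BG} A.J. Buras and D. Guadagnoli, Phys. Rev. D 78 (2008) 033005.
\bibitem{BGJJ} A.J. Buras, M. Gorbahn, S. J\"ager and M. Jamin,
arXiv:1507.06345.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024)
030001.
\bibitem{RBC} R. Abbott et al. (RBC and UKQCD), Phys. Rev. D 102 (2020) 054509.
\bibitem{BB} G. Buchalla and A.J. Buras, Phys. Rev. D 54 (1996) 6782.
\bibitem{BP} C. Bruno and J. Prades, Z. Phys. C 57 (1993) 585.
\bibitem{Christ} N.H. Christ et al. (RBC and UKQCD), Phys. Rev. D 92 (2015)
094512.
\bibitem{Stamen} D. Stamen, D. Hariharan, M. Hoferichter, B. Kubis and
P. Stoffer, Eur. Phys. J. C 82 (2022) 432.
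\bibitem{time} J.F. Donoghue and F. Gabbiani, Phys. Rev. D 51 (1995) 2187;
G.O. K\"ohler and E.A. Paschos, Phys. Rev. D 52 (1995) 175.
\bibitem{mumu} G. D'Ambrosio and T. Kitahara, Phys. Rev. Lett. 119 (2017)
201802; A. Dery, M. Ghosh, Y. Grossman and S. Schacht, arXiv:2104.06427.
\bibitem{MS} F. Mescia and C. Smith, arXiv:0705.2025.
\bibitem{BS} J.S. Bell and J. Steinberger, in Proc. Oxford Int. Conf. on
Elementary Particles (1965).
\bibitem{CI} G. Colangelo and G. Isidori, hep-ph/9808487.
\end{thebibliography}

\end{document}
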